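\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\ba}{{\boldsymbol a}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the Pirio--Tr\'epreau theorem]
{Varieties with a curve of given degree through $n$ points:
a short proof of the Pirio--Tr\'epreau theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix integers $r\geq 1$, $n\geq 2$, $q\geq n-1$. Among the projective
varieties of dimension $r+1$ on which $n$ general points can be joined by a
rational normal curve of degree $q$, let $X$ be one with largest linear span.
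Pirio and Tr\'epreau proved that if $q\neq 2n-3$, or $r=1$, or $n=2$, then $X$
is birational to a variety of minimal degree $n-1$ whose general curve
sections correspond to such curves.

We give a short proof. The tangent direction, at one of $n-1$ fixed points,
of the curves through these points defines a line bundle. A single inequality
between divisors on $\P^1$ bounds its degree on the curves, and accounts for
the exceptional value $2n-3$. There is no induction, and Bompiani's theorem
(the case $n=2$) is proved along with the other cases.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classes $\X_{r+1,n}(q)$}

This note concerns an extremal problem on complex projective varieties, which
Pirio and Tr\'epreau \cite{PT} met in their study of webs of maximal rank.
Throughout, $r\geq1$, $n\geq2$ and $q\geq n-1$ are fixed integers.

\begin{definition}\label{def}
An irreducible variety $X$ of dimension $r+1$, closed in some projective
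space, belongs to $\X_{r+1,n}(q)$ when:
\begin{enumerate}
\item[1)] $n$ general points of $X$ lie on a rational normal curve of degree
$q$ contained in $X$;
\item[2)] no variety of dimension $r+1$ with Property 1) has a linear span of
larger dimension than the span $\langle X\rangle$ of $X$.
\end{enumerate}
\end{definition}

No assumption is made on the singularities of $X$.

\subsection{The bound}

We define $\rho$ and $m$ by
\[
q=\rho(n-1)+m-1,\qquad \rho\geq1,\quad 1\leq m\leq n-1 .
\]
Property 2) will be used only through the following inequality. It is in fact
an equality, see \cite[Th.~1.2]{PT}, and the variety in the proof is one of
the monomial varieties of \cite[Ch.~5]{PT}.

\begin{lemma}\label{bound}
If $X\in\X_{r+1,n}(q)$, then
\[
\dim\langle X\rangle+1\ \geq\
m\binom{r+\rho+1}{r+1}+(n-1-m)\binom{r+\rho}{r+1}.
\]
\end{lemma}

\begin{proof}
Embed $\C\times\C^r$, with coordinates $(t,y)$, in a projective space, taking
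as homogeneous coordinates the monomials $t^jy^\alpha$ with
$j+(n-1)|\alpha|\leq q$. Any $n$ points with distinct values of $t$ lie on the
graph of a polynomial map $y=p(t)$ of degree $\leq n-1$. On this graph the
monomials span the polynomials in $t$ of degree $\leq q$. So the closure of
the image has Property 1).

To count the monomials, write $j=(n-1)\alpha_0+i$ with $0\leq i\leq n-2$. The
condition becomes $\alpha_0+|\alpha|\leq\rho$ for the $m$ values $i<m$, and
$\alpha_0+|\alpha|\leq\rho-1$ for the other $n-1-m$ values.
\end{proof}

\subsection{Examples and earlier work}

A variety of dimension $r+1$ that spans $\P^{r+n-1}$ has degree at least
$n-1$. Those of \emph{minimal degree} $n-1$ form the class $\X_{r+1,n}(n-1)$,
the curves being their general sections by a $\P^{n-1}$.

The class $\X_{r+1,2}(q)$ consists of the Veronese embeddings of order $q$ of
$\P^{r+1}$. This statement goes back to Bompiani \cite{Bo}. Tr\'epreau
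\cite{Tr} proved a stronger, local version by a power series computation.
Proofs by linear systems are due to Ionescu \cite[Th.~2.8]{Io} and to Pirio
and Russo \cite[Th.~2.2]{PR}.

\subsection{Statement of the main result}

We prove the main theorem of \cite{PT}, which is Th\'eor\`eme~1.7 there.

\begin{theorem}[Pirio--Tr\'epreau]\label{main}
Let $X\in\X_{r+1,n}(q)$, and assume that $q\neq2n-3$, or $r=1$, or $n=2$. Then
there are a variety $X_0\subset\P^{r+n-1}$ of dimension $r+1$ and minimal
degree $n-1$, and a birational map $\phi:X_0\dashrightarrow X$, with the
following property. For a general $(n-1)$-plane $\Lambda\subset\P^{r+n-1}$,
the curve $\phi(X_0\cap\Lambda)$ is a rational normal curve of degree $q$.
\end{theorem}

The only earlier proof known to us for general $n$ is in Chapters 2 and 3 of
\cite{PT}. It takes Bompiani's theorem as an input and shows that $X$ is
smooth along certain admissible curves. It then introduces a notion of
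integrability, establishes it by induction on $n$, and assembles a family of
linear systems into a single one. None of these steps is needed here. The
further results of \cite{PT}, on the behaviour of $\phi^{-1}$ at all
admissible points, on quasi-Grassmannian structures and on the list of the
maps $\phi$, are outside the scope of this note.

\subsection{Remarks on the method}

Several ingredients are borrowed. The use of weighted points, and the goal of
finding a linear system of dimension $r+n-1$ and of degree $n-1$ on the
curves, come from \cite{PT}. For $n=2$, the argument with initial forms in
Proposition~\ref{initial} is in \cite[Th.~2.8]{Io} and \cite[Th.~2.2]{PR}, and
the extraction of a root in Proposition~\ref{root} is in the latter. The use
of the countability of the Picard group to gain sections is found in the proof
of \cite[Th.~2.5]{Io}, which follows Ionescu and Naie \cite{IN}.

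What we add is that, for any $n$, the root does not depend on the weights, so
that inequality \eqref{key} below holds for all weightings at once. The
closest earlier argument is \cite[Prop.~3.5]{PT}, where divisibility by $\rho$
is applied to the total degree of a curve and settles the case $\rho\geq m$.
We apply it at each point separately.

We use Hironaka's resolution of singularities, which \cite{PT} avoids, along
with the Albanese map, the scheme of morphisms from $\P^1$, and Bertini's
theorem in the following form, see \cite[Th.~6.3]{Jo} and
\cite[Lecture~18]{Ha}.

\medskip
\noindent\textbf{Bertini's theorem.}
\emph{Let $\psi:Y\to\P^N$ be a morphism from an irreducible quasi-projective
variety of dimension $r+1$. Assume that the closure $Y_0$ of its image has
dimension $r+1$ and spans $\P^N$. If $\Lambda$ is a general linear subspace of
codimension $r$, then $\psi^{-1}(\Lambda)$ and $Y_0\cap\Lambda$ are
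irreducible curves. The second has degree $\deg Y_0$ and spans $\Lambda$.}

\section{Projection onto the tangent directions}

\subsection{Introduction}

Let $X\in\X_{r+1,n}(q)$, with no restriction on $q$ for now. We fix $n-1$
points and consider the linear forms that vanish at them to orders adding up
to $q$. We show that, up to a common factor, these are the polynomials of
degree $\rho$ in $r+1$ sections of a line bundle $H$.

\subsection{Curves and points; notation}

Let $\nu:Z\to X$ be a projective resolution of singularities that is an
isomorphism over the smooth locus. Put $L=\nu^*\cO_X(1)$, and let
$V\subset H^0(Z,L)$ be the space of pull-backs of linear forms. Its dimension
is $\dim\langle X\rangle+1$.

Consider the morphisms $\gamma:\P^1\to Z$ such that $\gamma^*L$ has degree $q$
and $V\to H^0(\P^1,\gamma^*L)$ is onto. Equivalently, $\nu\circ\gamma$ is an
isomorphism onto a rational normal curve of degree $q$. They form an open
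subset of $\operatorname{Mor}(\P^1,Z)$, which has countably many irreducible
components. Every smooth curve of $X$ that meets the smooth locus lifts to
$Z$. Hence, by Property 1), the evaluation map $S\times(\P^1)^n\to Z^n$ is
dominant for one of these components $S$.

Let $\Sigma$ be the family of the smooth rational curves $\gamma(\P^1)$,
$\gamma\in S$. Since $S$ is irreducible, the degree $M\cdot C$ of a line
bundle $M$ is the same for all $C\in\Sigma$. We choose a dense Zariski open
set $\Omega\subset Z^n$, each element of which consists of $n$ distinct points
lying on a curve of $\Sigma$.

\begin{lemma}\label{points}
There is $(a_1,\dots,a_n)\in\Omega$ with the following property, for every
line bundle $M$ on $Z$ and every $p\leq n$. If the sections of $M$ vanishing
at $a_1,\dots,a_p$ form a space of dimension $d\geq1$, then $h^0(Z,M)=d+p$.
\end{lemma}

\begin{proof}
For fixed $M$ and $p$, evaluation of sections at $p$ general points has rank
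$\min(p,h^0(Z,M))$. So the property holds on a dense Zariski open subset of
$Z^n$. Countably many such sets have a common point in $\Omega$, so it
suffices to show that $\Pic Z$ is countable.

The Albanese map of $Z$ contracts rational curves, and two general points lie
on such a curve. It is therefore constant, and $H^1(Z,\cO_Z)=0$. The
exponential sequence then embeds $\Pic Z$ in $H^2(Z,\mathbb Z)$.
\end{proof}

We fix these points, put $\ba=\{a_1,\dots,a_{n-1}\}$, and write $\Sigma(\ba)$
for the set of curves of $\Sigma$ that contain $\ba$. These curves cover the
dense open set $\{x:(a_1,\dots,a_{n-1},x)\in\Omega\}$. In particular,
\begin{equation}\label{cover}
\text{a section that vanishes on every $C\in\Sigma(\ba)$ is zero.}
\end{equation}

We also fix local coordinates $t_0,\dots,t_r$ centred at $a_1$ and a
trivialization of $L$ near $a_1$. For each $C\in\Sigma(\ba)$ we choose a
nonzero tangent vector $v_C\in\C^{r+1}$ to $C$ at $a_1$.

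\subsection{Weightings and initial forms}

\begin{definition}
A \emph{weighting} is a sequence $w=(w_1,\dots,w_{n-1})$ with $w_1=\rho$, in
which $m-1$ terms equal $\rho+1$ and the other $n-m$ equal $\rho$. We write
$V_w$ for the space of those $s\in V$ that vanish to order at least $w_i$ at
$a_i$ for all $i\leq n-1$.
\end{definition}

Note that $\sum w_i=q$. Let $R_\rho$ be the space of homogeneous polynomials
of degree $\rho$ in $t_0,\dots,t_r$. For $s\in V_w$, let $\ini(s)\in R_\rho$
be the term of degree $\rho$ in the Taylor expansion of $s$ at $a_1$.

\begin{proposition}\label{initial}
The map $\ini:V_w\to R_\rho$ is bijective. Its inverse $P\mapsto s^w_P$
satisfies, for all $C\in\Sigma(\ba)$,
\begin{equation}\label{restr}
s^w_P|_C=P(v_C)\,\sigma^w_C ,
\end{equation}
where $\sigma^w_C$ is a section of $L|_C$, independent of $P$, with divisor
$\sum w_ia_i$.
\end{proposition}

\begin{proof}
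Since $C\simeq\P^1$ and $L\cdot C=\sum w_i$, there is a section $\sigma^w_C$
with divisor $\sum w_ia_i$, and every $s\in V_w$ restricts to a constant
multiple of it. Take a local parameter $z$ on $C$, centred at $a_1$, with
velocity $v_C$, and normalize $\sigma^w_C=z^\rho+\cdots$. Comparing the
coefficients of $z^\rho$ gives $s|_C=\ini(s)(v_C)\,\sigma^w_C$. By
\eqref{cover}, the map $\ini$ is injective.

Vanishing to order $k$ at a point imposes at most $\binom{r+k}{r+1}$
conditions. Hence, by Lemma~\ref{bound},
\begin{align*}
\dim V_w&\geq\dim V-(m-1)\binom{r+\rho+1}{r+1}-(n-m)\binom{r+\rho}{r+1}\\
&\geq\binom{r+\rho+1}{r+1}-\binom{r+\rho}{r+1}
=\binom{r+\rho}{r}=\dim R_\rho .\qedhere
\end{align*}
\end{proof}

\subsection{Extracting a $\rho$-th root}

\begin{proposition}\label{root}
There are a line bundle $H$ on $Z$ and linearly independent sections
$u_0,\dots,u_r$ of $H$, all vanishing on $\ba$, with the following property.
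For every weighting $w$ there is a section $f_w$ of $L\otimes H^{-\rho}$ such
that
\begin{equation}\label{factor}
s^w_P=f_w\,P(u_0,\dots,u_r)\qquad\text{for all }P\in R_\rho .
\end{equation}
\end{proposition}

\begin{proof}
Consider the rational functions
$g_j=s^w_{t_jt_0^{\rho-1}}/s^w_{t_0^\rho}$ for $j=0,\dots,r$, so that $g_0=1$.
A general point $x\in Z$ lies on some $C\in\Sigma(\ba)$, and \eqref{restr}
gives
\[
g_j(x)=\frac{t_j(v_C)}{t_0(v_C)},\qquad
s^w_P(x)=P\big(g_0(x),\dots,g_r(x)\big)\,s^w_{t_0^\rho}(x).
\]
By the first formula, \emph{the functions $g_j$ do not depend on $w$}.

Let $D$ be the smallest divisor such that $\dv(g_j)+D\geq0$ for all $j$. Put
$H=\cO_Z(D)$, let $u_0$ be a section with divisor $D$, and put $u_j=g_ju_0$.
The sections $u_j$ are regular, and their common zero set has codimension at
least $2$. By the second formula, \eqref{factor} holds with the rational
section $f_w=s^w_{t_0^\rho}/u_0^\rho$. Since $f_wu_j^\rho$ is regular for
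every $j$, this section has no divisor of poles. It is thus regular, because
$Z$ is smooth.

If $\ell$ is a nonzero linear form, then
$f_w\,\ell(u_0,\dots,u_r)^\rho=s^w_{\ell^\rho}\neq0$. So the $u_j$ are
linearly independent. As $r\geq1$, the map
$\tau=[u_0:\dots:u_r]:Z\dashrightarrow\P^r$ is not constant.

Finally, let $C\in\Sigma(\ba)$. On $C$ we have
$f_w\,P(u_0,\dots,u_r)=P(v_C)\,\sigma^w_C$ for all $P\in R_\rho$, and
$\sigma^w_C$ has no zero outside $\ba$. Hence $\tau$ is defined and equal to
$[v_C]$ on $C\setminus\ba$. If some $u_j$ did not vanish at some $a_i\in\ba$,
then $\tau$ would be continuous at $a_i$, and we would have $[v_C]=\tau(a_i)$
for every $C\in\Sigma(\ba)$. These curves cover a dense set, so $\tau$ would
be constant, a contradiction.
\end{proof}

\section{Construction of the variety of minimal degree}

\subsection{Introduction}

We look for a line bundle $H$ on $Z$ such that
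\begin{equation}\label{goal}
h^0(Z,H)\geq r+n,\qquad H\cdot C\leq n-1\quad\text{for }C\in\Sigma .
\end{equation}
The second condition need only be checked on one curve of $\Sigma$. We find
such a bundle in each case of Theorem~\ref{main}, and then show that its
sections map $Z$ birationally onto the required variety $X_0$.

\subsection{The general case}

\begin{proposition}\label{general}
If $q\neq2n-3$ or $n=2$, the line bundle $H$ of Proposition~\ref{root}
satisfies \eqref{goal}.
\end{proposition}

\begin{proof}
The $r+1$ independent sections $u_j$ vanish at $a_1,\dots,a_{n-1}$. By
Lemma~\ref{points}, $h^0(Z,H)\geq(r+1)+(n-1)$.

Since $s^w_{t_0^\rho}\neq0$, by \eqref{cover} and \eqref{restr} there is a
curve $C\in\Sigma(\ba)$ with $t_0(v_C)\neq0$. On this curve,
$f_wu_0^\rho=t_0(v_C)^\rho\,\sigma^w_C$. Taking divisors, we get
\begin{equation}\label{key}
\rho\,\dv(u_0|_C)\ \leq\ \sum_{i=1}^{n-1}w_ia_i
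\qquad\text{for every weighting }w .
\end{equation}
Thus $\dv(u_0|_C)=\sum\mu_ia_i$, and $\mu_i\leq1$ as soon as some weighting
has $w_i<2\rho$. This is so for every $i$ in each of the following cases.
\begin{itemize}
\item If $\rho\geq2$, then $w_i\leq\rho+1<2\rho$.
\item If $m\leq n-2$, at least two terms of a weighting equal $\rho$, so we
can arrange that $w_1=w_i=\rho$.
\item If $n=2$, the only term is $w_1=\rho$.
\end{itemize}
In these cases $H\cdot C=\sum\mu_i\leq n-1$. What remains is $n\geq3$,
$\rho=1$ and $m=n-1$, and then $q=2n-3$.
\end{proof}

\subsection{The case of surfaces}

\begin{proposition}\label{surface}
Let $r=1$ and $q=2n-3$, and let $C_0\in\Sigma$ contain $a_1,\dots,a_n$. Then
$H=\cO_Z(C_0)$ satisfies \eqref{goal}.
\end{proposition}

\begin{proof}
Lemma~\ref{points} with $p=n$ gives $h^0(Z,H)\geq n+1$.

Here $\rho=1$ and $w=(1,2,\dots,2)$. Apply Proposition~\ref{initial} to a
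nonzero linear form $P$ with $P(v_{C_0})=0$. Any point $a_j\in\ba$ can play
the role of $a_1$ in that proposition. For each $j\leq n-1$ we thus obtain a
nonzero $s_j\in V$ that vanishes on $C_0$, and whose restriction to any
$C\in\Sigma(\ba)$ is either zero or has divisor $a_j+2\sum_{i\neq j}a_i$, the
sum being over $i\leq n-1$.

By \eqref{cover}, we can choose $C\in\Sigma(\ba)$ on which
$s_1\cdots s_{n-1}$ is not identically zero. Then $C\neq C_0$, and the divisor
$C_0|_C$ is at most $\dv(s_j|_C)$ for every $j$. Hence
$C_0|_C\leq a_1+\dots+a_{n-1}$.
\end{proof}

\subsection{End of the proof of the main theorem}

By Propositions~\ref{general} and \ref{surface}, under the hypotheses of
Theorem~\ref{main} there is a line bundle $H$ satisfying \eqref{goal}.

Send a section of $H$ to its $1$-jet at $a_1$ and its values at
$a_2,\dots,a_{n-1}$. A section in the kernel of this map has at least $n$
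zeros, counted with multiplicity, on every $C\in\Sigma(\ba)$. It therefore
vanishes on these curves, and is zero by \eqref{cover}. The target has
dimension $(r+2)+(n-2)=r+n$, so the map is bijective. Thus $|H|$ defines a
morphism
\[
\psi:Z^\circ\longrightarrow\P^{r+n-1}
\]
on the complement $Z^\circ$ of its base locus, and $\psi$ is an immersion at
$a_1$. The closure $X_0$ of its image has dimension $r+1$ and spans
$\P^{r+n-1}$.

Let $\Lambda\subset\P^{r+n-1}$ be a general $(n-1)$-plane. By Bertini's
theorem it is spanned by $n$ points of $X_0$. So the rational map
\[
(x_1,\dots,x_n)\longmapsto\langle\psi(x_1),\dots,\psi(x_n)\rangle
\]
from $Z^n$ to the Grassmannian of $(n-1)$-planes is dominant. As $\Lambda$ is
general, it is the image of some $(x_1,\dots,x_n)\in\Omega\cap(Z^\circ)^n$.
Let $C\in\Sigma$ contain these points.

The points $\psi(x_i)$ are independent, so the restriction map
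$H^0(Z,H)\to H^0(C,H|_C)$ has rank at least $n$. Since $C\simeq\P^1$ and
$H\cdot C\leq n-1$, this map is onto and $H\cdot C=n-1$. Hence
$C\subset Z^\circ$, and $\psi$ embeds $C$ as a rational normal curve of degree
$n-1$. The span of this curve contains the points $\psi(x_i)$, so it is
$\Lambda$. By Bertini's theorem again, $X_0\cap\Lambda$ and
$\psi^{-1}(\Lambda)$ are irreducible curves. Therefore
\[
X_0\cap\Lambda=\psi(C),\qquad \psi^{-1}(\Lambda)=C .
\]

The first equality gives $\deg X_0=n-1$. The second shows that each point of
$X_0\cap\Lambda$ has exactly one preimage under $\psi$. A general $\Lambda$
meets any given dense open subset of $X_0$, so $\psi$ is birational onto
$X_0$. The birational map $\phi=\nu\circ\psi^{-1}:X_0\dashrightarrow X$ sends
$X_0\cap\Lambda$ to $\nu(C)$, which is a rational normal curve of degree $q$.
This proves Theorem~\ref{main}. \qed

\section{An example with $q=2n-3$}

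The Segre variety $\P^1\times\P^1\times\P^1\subset\P^7$ belongs to
$\X_{3,3}(3)$ and does not satisfy the conclusion of Theorem~\ref{main}. This
example is due to Russo, see \cite[Prop.~6.1]{PT}. It shows that the
multiplicity $2$ permitted by \eqref{key} when $q=2n-3$ does occur.

Here $V$ is the space of polynomials of degree at most one in each of $x,y,z$,
and the only weighting is $w=(1,2)$. We may take $a_1=(0,0,0)$ and
$a_2=(\infty,\infty,\infty)$. The curves of $\Sigma(\ba)$ are the closures of
the lines through the origin that lie in no coordinate plane. The space $V_w$
is spanned by $x,y,z$ and has no fixed component. So $H=L$ and
$\dv(u_0|_C)=a_1+2a_2$, whence $H\cdot C=3>n-1$.

\end{document}
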